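# Simultaneous inference of quantile curves over time and quantile levels for nonstationary time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the limit law of the maximal deviation of local linear quantile estimates of a locally stationary time series when the maximum is taken over both time and the quantile level. The levels may fill an arbitrary interval, which may expand towards 0 and 1. The limit is Gumbel, and the centering known for a single level acquires one explicit extra term. With a skewness correction, the result holds as soon as a smoothing window contains about $\log^{2+c}n$ observations beyond the most extreme quantile. This determines, including the constant, how far into the tails the uncorrected confidence band is valid. For Gaussian series, the Epanechnikov kernel and levels in $[\alpha_n,1-\alpha_n]$, its coverage drops from the nominal value to zero at $nb_n\alpha_n=\frac{15}{98}\log^3(1/b_n)/(\log\log n)^2$.

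## 1. Introduction

A change in the spread or in the extremes of a time series appears as a difference between its quantile curves at different levels. In practice one draws many such curves and selects the interesting levels afterwards. A confidence band built for one prescribed level does not protect against this selection. What is needed is a band that covers all the curves at once, as far into the tails as the data allow.

We work with the locally stationary model of Zhou and Wu (2009),
$$X_i=G(i/n,\mathcal F_i),\qquad \mathcal F_i=(\dots,\varepsilon_{i-1},\varepsilon_i),\qquad i=1,\dots,n,$$
with i.i.d. innovations $\varepsilon_i$. Zhou (2010, Theorem 1) proved a limit theorem of the type of Bickel and Rosenblatt (1973) for the local linear estimate of one quantile curve. The level is fixed there, and the bandwidth satisfies $\sqrt n\,b_n/\log^5n\to\infty$ and $nb_n^7\log n\to0$.

Simultaneous bands for a fixed level or loss function have since been developed in more general regression models; see Wu and Zhou (2017), Chao et al. (2017), Karmakar, Richter and Wu (2022) and Luo and Zhou (2026). For independent data, Guerre and Sabbah (2012), Qu and Yoon (2015) and Belloni et al. (2019) give approximations that are uniform over a fixed compact set of levels. Levels tending to 0 or 1 are studied by Daouia, Gardes and Girard (2013), Zhang (2021) and Zhang and Shao (2026), and Li and Peng (2026) construct bands for a time-varying tail index. Without smoothing, the maximum over all levels for an i.i.d. sample is the subject of Eicker (1979) and Jaeschke (1979). We know of no limit law for the joint maximum over time and level in the model above.

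Theorem 1 below gives this law for an arbitrary sequence of level intervals. For a single level it reduces to the limit in Zhou (2010). Theorem 2 goes further into the tails, where the Gaussian centering is no longer correct. Theorem 3 locates the transition exactly.

Near the transition, the errors of a uniform Bahadur representation and of a strong Gaussian approximation are too large, so we use neither. We expand the moment generating function of the local scores and analyze the estimate under an exponential change of measure. Moderate deviations were used for related maxima by Chan and Lai (2006) and Liu and Wu (2010). The local analysis follows ideas of Pickands (1969) and Siegmund and Yakir (2000). The expansion is a multiscale polymer expansion in the spirit of Heinrich (1982) and Kotecký and Preiss (1986). For moderate deviations of a single stationary sum, see Jirak (2026).

Section 2 fixes notation, Section 3 states the results and Section 4 checks the assumptions in two models. Section 5 contains the proofs.

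## 2. Preliminaries

Write $b=b_n$, $N=nb$, $t_i=i/n$ and $\mathcal T_n=[b,1-b]$. For a level $\alpha\in(0,1)$ put
$$\bar\alpha=\alpha(1-\alpha),\qquad v(\alpha)=\log\frac{\alpha}{1-\alpha},\qquad \ell=\ell(\alpha)=\log(1/\bar\alpha),\qquad J_\alpha(y)=\mathbf 1\{y\le\alpha\}-\alpha .$$
We call $|v(\alpha)-v(\alpha')|$ the logit distance. The $L^2$ norm is $\|\cdot\|$, and $c,C$ are positive constants that may change between occurrences.

### 2.1. Local linear quantile estimator

Let $F(t,\cdot)$ be the distribution function of $G(t,\mathcal F_0)$, assumed continuous. Let $Q_\alpha(t)$ be its $\alpha$th quantile and $g(t,\alpha)$ its density at $Q_\alpha(t)$. The estimate $\hat Q_\alpha(t)$ is the first coordinate of any minimizer of
$$\sum_{i=1}^n\rho_\alpha\{X_i-\beta_0-\beta_1(t_i-t)\}K\Big(\frac{t_i-t}{b}\Big),\qquad \rho_\alpha(y)=\alpha y^++(1-\alpha)(-y)^+ .$$
If the choice of minimizers is not measurable, the results hold for inner and outer probabilities.

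### 2.2. The dependence measures

The variables $U_i(t)=F(t,G(t,\mathcal F_i))$ are uniform on $(0,1)$. In the spirit of Wu (2005), let $U_i^{[k]}(t)$ be obtained by replacing $\varepsilon_l$ by $\varepsilon_{i,l}$ for all $l\le i-k$, where the $\varepsilon_{i,l}$ are further independent copies of $\varepsilon_0$. Define
$$\Gamma_t(h)=\sum_{k\in\mathbb Z}\operatorname{cov}\{h(U_0(t)),h(U_k(t))\},\qquad \sigma^2(t,\alpha)=\Gamma_t(J_\alpha),$$
$$\tau(t,\alpha)=\sum_{j,k\in\mathbb Z}E\{J_\alpha(U_0(t))J_\alpha(U_j(t))J_\alpha(U_k(t))\}.$$
Thus $\sigma^2$ and $\tau$ are the long-run variance and third cumulant of the indicators.

## 3. Main results

### 3.1. Assumptions

Let $\mathcal A_n\subset(0,1)$ be compact intervals, possibly single points. Let $\mathcal J$ be a fixed open interval containing all levels within some fixed positive logit distance of $\bigcup_n\mathcal A_n$. The choice $\mathcal J=(0,1)$ is allowed. The following conditions hold uniformly in $s,t\in[0,1]$, $\alpha,\alpha'\in\mathcal J$ and $k\ge1$.

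**(A1)** We have $\partial_\alpha Q_\alpha(t)=1/g(t,\alpha)\in(0,\infty)$ and
$$|\log g(t,\alpha)-\log g(t,\alpha')|\le C|v(\alpha)-v(\alpha')|,\qquad |\log g(t,\alpha)-\log g(s,\alpha)|\le C\ell^C|t-s|.$$
For $\alpha\in\bigcup_n\mathcal A_n$, the curve $Q_\alpha$ is in $\mathcal C^3[0,1]$ and $|Q_\alpha''(t)|+|Q_\alpha'''(t)|\le C\ell^C\bar\alpha/g(t,\alpha)$.

**(A2)** For every real linear combination $h$ of $J_\alpha$ and $J_{\alpha'}$,
$$c\operatorname{var}h(U_0(t))\le\Gamma_t(h)\le C\operatorname{var}h(U_0(t)).$$

**(A3)** For some $\chi\in(0,1)$,
$$\|J_\alpha(U_0(t))-J_\alpha(U_0^{[k]}(t))\|^2\le C\bar\alpha\ell^C\chi^k,\qquad \|J_\alpha(U_0(t))-J_\alpha(U_0(s))\|^2\le C\bar\alpha\ell^C|t-s|^c .$$

**(A4)** For every interval $\mathcal I\subset\mathcal J$ containing $\alpha$,
$$P\{U_0(t)\in\mathcal I,\ U_k(t)\in\mathcal I\}\le C|\mathcal I|\,(|\mathcal I|/\bar\alpha)^c .$$

**(K1)** $K$ is a symmetric density supported on $[-1,1]$, with $K\in\mathcal C^1[-1,1]$ and $K(\pm1)=0$. Put
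$$\phi=\int K^2,\qquad \phi_3=\int K^3,\qquad \mu_2=\int y^2K(y)\,dy,\qquad \mathfrak C=\phi^{-1}\int (K')^2 .$$

One further condition is used for the skewness correction only.

**(A5)** As functions of $v(\alpha)$, $\log g$ and $\log\sigma^2$ have bounded first and second derivatives.

The factors $\bar\alpha$ and $\ell$ matter only in the tails. The first part of (A3) resembles the tail adversarial stability of Zhang (2021). Condition (A4) restricts only short intervals, so it allows extremes to cluster.

For one fixed level and a small $\mathcal J$, these are essentially the conditions of Zhou (2010). His smoothness and conditional density assumptions give (A1), (A4) and the second part of (A3), and (A2) then reduces to $\inf_t\sigma(t,\alpha)>0$. The first part of (A3) is geometric contraction of the indicators. He states contraction for their conditional expectations, which is formally weaker, but applies it to the indicators in the proof. We need no derivatives of conditional densities.

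### 3.2. Simultaneous confidence bands

Let
$$V(t,\alpha)=\frac{\sqrt\phi\,\sigma(t,\alpha)}{\sqrt N\,g(t,\alpha)},\qquad M_n=\sup_{t\in\mathcal T_n}\ \sup_{\alpha\in\mathcal A_n}\frac{|\hat Q_\alpha(t)-Q_\alpha(t)-\mu_2b^2Q''_\alpha(t)/2|}{V(t,\alpha)} .$$
For a standard Brownian motion $\mathbb B$ and $y\ge0$, put
$$H(y)=E\sup_{0\le s\le y}e^{\sqrt2\,\mathbb B(s)-s}=(2+y)\Phi(\sqrt{y/2})+\sqrt{y/\pi}\,e^{-y/4},$$
where $\Phi$ is the normal distribution function. This known formula follows from the law of the maximum of Brownian motion with drift. Note that $H(0)=1$ and $H(y)=y+O(1)$. Finally, let
$$a_n=\sqrt{2\log(1/b)},\qquad \nu_n=N\min_{\alpha\in\mathcal A_n}\bar\alpha,$$
$$L_n(t)=\int_{\mathcal A_n}\frac{d\alpha}{\sigma^2(t,\alpha)},\qquad H_n=\int_0^1H\{L_n(t)\log(1/b)\}\,dt .$$

**Theorem 1.** *Assume (A1)–(A4) and (K1). Suppose that $nb^7\log n\to0$ and $\nu_n\ge\log^{3+c_0}n$ for some $c_0>0$. Then, for every $x\in\mathbb R$,*
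$$P\Big\{a_n(M_n-a_n)-\log\frac{\sqrt{\mathfrak C}\,H_n}{2\pi}\le x\Big\}\to e^{-2e^{-x}}. \tag{1}$$

With $x_\beta=-\log\log\{(1-\beta)^{-1/2}\}$, the band
$$\hat Q_\alpha(t)-\frac{\mu_2b^2Q_\alpha''(t)}2\ \pm\ V(t,\alpha)\Big[a_n+\frac{x_\beta+\log\{\sqrt{\mathfrak C}H_n/(2\pi)\}}{a_n}\Big] \tag{2}$$
therefore covers $Q_\alpha(t)$ on all of $\mathcal T_n\times\mathcal A_n$ with probability tending to $1-\beta$.

For a single level, $H_n=1$ and (1) is the limit in Zhou (2010). For a fixed nondegenerate interval, $H_n\asymp\log n$, and in all cases $H_n=O(\log^2n)$. Covering all levels thus widens the band only by a factor $1+O(\log\log n/\log n)$.

**Remark 1.** Like the theorem it extends, (1) uses population normalizations. It is unchanged if $V$ is estimated with uniform relative error $o_P(1/\log n)$ and $H_n$ with relative error $o_P(1)$. The bias term can be dropped if $nb^5\log n\to0$. We do not study such estimators here.

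### 3.3. The range of admissible levels

Under (A5) define
$$\kappa(t,\alpha)=\frac{\sqrt\phi\,\sigma}{2}\,\partial_\alpha\log\frac{\sigma^2}{g}-\frac{\phi_3\,\tau}{6\phi^{3/2}\sigma^3},\qquad k_n(t,\alpha)=\frac{a_n^3\,\kappa(t,\alpha)}{\sqrt N},$$
$$H_n^*=\int_0^1\frac{H\{L_n(t)\log(1/b)\}}{L_n(t)}\int_{\mathcal A_n}\frac{\cosh k_n(t,\alpha)}{\sigma^2(t,\alpha)}\,d\alpha\,dt .$$
If $\mathcal A_n=\{\alpha\}$, put $H_n^*=\int_0^1\cosh k_n(t,\alpha)\,dt$.

**Theorem 2.** *Assume (A1)–(A5) and (K1). Suppose that $nb^7\log n\to0$ and $\nu_n\ge\log^{2+c_0}n$ for some $c_0>0$. Then (1) holds with $H_n^*$ in place of $H_n$. In particular, the coverage probability of (2) is*
$$(1-\beta)^{H_n^*/H_n}+o(1).$$

In this range, (2) has the nominal coverage if and only if $H_n^*/H_n\to1$, and replacing $H_n$ by $H_n^*$ always restores it. When both tails are included, the criterion becomes a sharp threshold.

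**Theorem 3.** *Assume (A1)–(A5) with $\mathcal J=(0,1)$, (K1), $nb^7\log n\to0$ and $b\ge n^{-1+c}$. Suppose that $\sqrt{\bar\alpha}\,|\kappa(t,\alpha)|$ tends, uniformly in $t$, to constants $\kappa_0$ and $\kappa_1$ as $\alpha\to0$ and $\alpha\to1$, and that $\kappa_*=\max(\kappa_0,\kappa_1)>0$. Let $\mathcal A_n=[\alpha_n,1-\alpha_n]$ with $1/n\le\alpha_n\le1/2$, and put*
$$\mathcal R_n=\frac{nb\,\alpha_n(\log\log n)^2}{\log^3(1/b)} .$$
*The coverage probability of (2) tends to $1-\beta$ if $\liminf\mathcal R_n>8\kappa_*^2$, and to $0$ if $\limsup\mathcal R_n<8\kappa_*^2$.*

**Remark 2.** The proof of Theorem 2 discards terms of order $\log^2n/\nu_n$. We do not identify the limit law of $M_n$ when $\nu_n\le\log^{2+o(1)}n$.

## 4. Examples

Let $G(t,\mathcal F_i)=\mu(t)+\upsilon(t)Y_i(t)$, where $\mu,\upsilon\in\mathcal C^3[0,1]$, $\upsilon>0$ and the marginal law of $Y_i(t)$ does not depend on $t$. Write $z$ for the $\alpha$th quantile of that law.

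### 4.1. Gaussian linear processes

Let $Y_i(t)=\sum_{k\ge0}c_k(t)\varepsilon_{i-k}$ with standard normal innovations and $\sum_kc_k^2=1$. Assume that $|c_k|+|c_k'|\le C\chi^k$ and that the spectral densities are uniformly bounded away from zero. The autocorrelations then satisfy $\sup_{t,\,k\ge1}|r_k(t)|=r_*<1$.

Mills' ratio gives (A1) and the part of (A5) that concerns $g$. For each $j\ge1$, the sum $\sum_{k\in\mathbb Z}r_k^j$ lies between the minimum and the maximum of $\sum_kr_ke^{ik\theta}$, so the Hermite expansion gives (A2). For standard normal variables with correlation $r$,
$$\partial_rP(Y\le z,\ Y'\le z)=\frac{e^{-z^2/(1+r)}}{2\pi\sqrt{1-r^2}} .$$
Integration from $r$ to 1 gives (A3). Integration from 0 to $r_k$ shows that $\sigma^2-\bar\alpha$ and its first two $v$-derivatives are $O(\bar\alpha^{1+c})$, which completes (A5).

Hypercontractivity bounds the probability in (A4) by $|\mathcal I|^{2/(1+r_*)}$. Together with (A3), it also gives $\tau=\bar\alpha(1-2\alpha)+O(\bar\alpha^{1+c})$. Since $\partial_v\log(\sigma^2/g)\to0$ in both tails, Theorem 3 applies with
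$$8\kappa_*^2=\frac{2\phi_3^2}{9\phi^3}.$$
For the Epanechnikov kernel, $\phi=3/5$ and $\phi_3=27/70$, so this constant is $15/98$.

### 4.2. Stable autoregressions

Let the innovations be symmetric stable with index $\varpi\in(0,2)$, and let
$$Y_i(t)=\{1-a(t)^\varpi\}^{1/\varpi}\sum_{k\ge0}a(t)^k\varepsilon_{i-k},\qquad a\in\mathcal C^1[0,1],\quad 0<a<1 .$$
The variance is infinite and extremes cluster, but Theorem 1 applies with $\mathcal J=(0,1)$.

The tail expansion of the stable density gives (A1). If $Y-Y'$ is stable with a small scale $\epsilon$, then $z$ separates $Y$ from $Y'$ only if $|Y-z|\le\sqrt\epsilon(1+|z|)$ or $|Y-Y'|>\sqrt\epsilon(1+|z|)$. This has probability $O(\bar\alpha\epsilon^c)$, which gives (A3). Since $Y_k-a^kY_0$ is stable and independent of $Y_0$, the probability in (A4) is $O(|\mathcal I|^2)$ when $|\mathcal I|/\bar\alpha$ is small. Otherwise (A4) is trivial.

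Finally, $(aY_0,Y_1)$ is distributed as a Lévy process at times $a^\varpi$ and 1. Partial sums of $j\le k$ i.i.d. terms have maximal correlation at most $\sqrt{j/k}$ [Dembo, Kagan and Shepp (2001)]. Hence the transition operator $\mathsf P$ has norm at most $1-c$ on centered functions. Now (A2) follows from $\Gamma_t(h)=\|f\|^2-\|\mathsf Pf\|^2$, where $f=(1-\mathsf P)^{-1}h$.

## 5. Proofs

We prove Theorems 1 and 2 together. For Theorem 1 we set $k_n\equiv0$, so that $H_n^*=H_n$. Write $\lambda=\log n$. Since $1/n\le b\le n^{-1/7}$, we have $a_n^2\asymp\lambda$. All levels used in this proof are within logit distance $o(1)$ of $\mathcal A_n$. They satisfy $\ell\le C\lambda$ and, by (A2), $\sigma^2\asymp\bar\alpha$. Error terms are uniform in times and levels.

We shall use the following *gap argument* repeatedly. Consider a product of two or three centered functions of the $U_i$ whose ordered indices have a gap of length $k$. Replacing the factors to the right of the gap by their $[k]$-versions makes the two groups independent. One group is a single factor, so the expectation becomes zero. The original expectation is therefore bounded by the replacement error, which (A3) controls.

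**Lemma 1.** *Let $\Delta=|v(\alpha)-v(\alpha')|+\lambda^C|t-t'|^c\le1$. Then $|\tau(t,\alpha)|\le C\bar\alpha\log^2\lambda$ and*
$$|\sigma^2(t,\alpha)-\sigma^2(t',\alpha')|+|\tau(t,\alpha)-\tau(t',\alpha')|\le C\bar\alpha\Delta\log^2(\lambda/\Delta).$$
*If $|v(\alpha)-v(\alpha')|=O(1/\lambda)$, then $\Gamma_t(J_\alpha-J_{\alpha'})=(1+o(1))|\alpha-\alpha'|$.*

*Proof.* A term of $\sigma^2$ or $\tau$ with largest gap $k$ is $O(\bar\alpha\min\{1,\lambda^C\chi^k\})$. It changes by $O(\bar\alpha\Delta)$ when $(t,\alpha)$ is replaced by $(t',\alpha')$. Summation gives the first two claims. For the last one take $t'=t$. By (A4), the nonzero lags contribute at most
$$C\bar\alpha\sum_{k\ge1}\min(\Delta^{1+c},\lambda^C\chi^k)=o(\bar\alpha\Delta).\qquad\square$$

It follows that
$$k_n=o(\sqrt\lambda),\qquad k_n(t,\alpha)-k_n(t',\alpha')=o(1)\quad\text{if }|t-t'|\le b,\ |v(\alpha)-v(\alpha')|=O(1/\lambda). \tag{3}$$
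Indeed, $\sqrt{\bar\alpha}\,\kappa$ is $O(\log^2\lambda)$ and changes by $O(\lambda^{-1}\log^4\lambda)$ over such distances. To see this for the derivative term, use (A5) to replace the $v$-derivative by a difference quotient with step $1/\lambda$. That quotient changes by $O(n^{-c})$ when $t$ moves by at most $b$.

Fix $x$, and let $u$ be any sequence of the form
$$u=a_n+a_n^{-1}\big[x+\log\{\sqrt{\mathfrak C}H_n^*/(2\pi)\}+o(1)\big].$$
By (3), $0\le\log H_n^*=o(a_n)$. Hence
$$u=a_n+o(1),\qquad \frac{\sqrt{\mathfrak C}}{\pi b}\,e^{-u^2/2}H_n^*\to2e^{-x}. \tag{4}$$

### 5.1. The moment generating function

Below, $\nu\in[c\nu_n,N]$ is a local effective sample size, so that $u^2\le\nu^{1/2-c}$. We fix a small $\eta>0$. The exponents $c$ that occur do not depend on $\eta$ once it is small, and we take $\eta$ much smaller than all of them.

Let $\bar m$ and $m$ be the least powers of two that are at least $\lambda^2$ and $\log^2\nu$, respectively. Then $m\le\bar m=o(N)$. Put
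$$U_i^{[k]}=U_i^{[k]}(t_i),\qquad \tilde U_i=U_i^{[\bar m]},\qquad \delta=u\nu^{\eta-1/2}.$$
The sequence $(\tilde U_i)$ is $\bar m$-dependent.

Call $T=\sum_ih_i(\tilde U_i)$ *admissible* (for $\nu$) if $i$ runs over at most $CN$ consecutive indices and each $h_i$ is a sum of at most $C$ terms $zJ_\pi$, where
$$N\bar\pi\ge c\nu,\qquad z\in\mathbb C,\qquad |z|\le Cu\nu^\eta/\sqrt{N\bar\pi}.$$
Then $\sup|h_i|\le C\delta$ and $\|h_i(\tilde U_i)\|^2\le C\delta^2\nu/N$. Write
$$[T]^2=\sum_i\|h_i(\tilde U_i)\|^2,\qquad [T]_1=\sum_iE|h_i(\tilde U_i)|,\qquad \Lambda(T)=\tfrac12ET^2+\tfrac16ET^3 .$$

**Lemma 2.** *The following statements hold uniformly over admissible sums.*

(a) *In $ET_1T_2$ and $ET_1T_2T_3$, the terms with a gap longer than $m$ contribute $O(\nu^{-10})$. Up to this additive error,*
$$|ET_1T_2|\le Cm[T_1][T_2],\qquad |ET_1T_2T_3|\le Cm^2\delta[T_1][T_2],$$
*and both moments are also bounded by $Cm^2\delta[T_1]_1$.*

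(b) $Ee^T=\exp\{\Lambda(T)+o(1)\}$.

*Proof.* By the gap argument and the Cauchy–Schwarz inequality, a term with largest gap $k$ is $O(N^{-1}\nu^C\chi^{k/2})$. Summing over $k>m$ and applying Hölder's inequality to the other terms proves (a).

For (b), let $r_0=1/(C_1m^2\delta)$, which tends to infinity, and let $|z|\le r_0$. If $C_1$ is large, then $\sup|zh_i|\le m^{-2}$ and, by (A3),
$$\|zh_i(U_i^{[m]})\|^2\le\frac{\nu}{Nm^4},\qquad \|zh_i(U_i^{[k]})-zh_i(U_i^{[k/2]})\|^2\le\frac{\nu\chi^{k/4}}{Nm^4}\quad(k\ge2m).$$

*Blocks.* Put $m_j=2^jm$ for $0\le j\le\bar\jmath=\log_2(\bar m/m)$. Note that $\bar\jmath=O(\log\lambda)=o(m)$. A block of scale $j$ is a dyadic integer interval $B$ of length $m_j$. Let
$$T_B=z\sum_{i\in B}\{h_i(U_i^{[m_j]})-h_i(U_i^{[m_{j-1}]})\},\qquad f_B=e^{T_B}-1,$$
where the subtracted term is omitted for $j=0$. Then $e^{zT}=\prod_B(1+f_B)$.

Let $B^*$ be the union of $B$ and the preceding block of the same scale. The centered variable $T_B$ depends only on the independent elements $(\varepsilon_i,(\varepsilon_{i,l})_l)$, $i\in B^*$. Put $x_j=2^{j+1}/m$ and $y_j=x_je^{x_j}$. Put also $\chi_0=1$ and $\chi_j=\chi^{m_j/4}$ for $j\ge1$. Since $|T_B|\le x_j$ and $\|T_B\|^2\le x_j^2\chi_j\nu/N$, we have
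$$|f_B|\le y_j,\qquad \max(E|f_B|^2,|Ef_B|)\le y_j^2\chi_j\,\nu/N . \tag{5}$$

*Products over blocks.* Give a block of scale $j$ the mass $2^j$. Let $\mathcal B$ be a nonempty family of blocks with total mass $\mathfrak m$, of which $\mathfrak m'$ comes from scales $j\ge1$. Blocks with the same scale and the same parity of position have disjoint sets $B^*$, so they are independent.

If $\mathfrak m'>0$, one such class with $j\ge1$ has mass at least $\mathfrak m'/(2\bar\jmath)$. If $\mathfrak m'=0$, select a single block instead. Use the second bound of (5) on the selected blocks and the first on all others. Since $\nu\le N$, this gives
$$E\prod_{B\in\mathcal B}|f_B|^2\le\frac\nu N\,\chi^{m\mathfrak m'/(8\bar\jmath+8)}\prod_{B\in\mathcal B}y_{j(B)}^2\le\frac\nu N\,\vartheta^{2\mathfrak m},\qquad \vartheta=o(1).$$
The last step uses $y_0=O(1/m)$, $y_j\le\exp(2^{j+2}/m)$ and $m/(\bar\jmath+1)\to\infty$.

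If $\mathcal B$ has at least two blocks, split it into two nonempty parts and apply the Cauchy–Schwarz inequality. For one block, use (5). In either case,
$$\Big|E\prod_{B\in\mathcal B}f_B\Big|\le\frac\nu N\,\vartheta^{\mathfrak m}. \tag{6}$$

*Factorization.* Call the blocks of scale 0 sites. Call a family connected if the overlap graph of its sets $B^*$ is connected. For an interval $\mathcal I$ of $l$ sites, let $\mathsf w(\mathcal I)$ be the sum of $E\prod f_B$ over the connected families with $\bigcup B^*=\mathcal I$. There are at most $2^{2l}$ such families, and each has mass at least $l/2$. By (6),
$$|\mathsf w(\mathcal I)|\le(\nu/N)(4\sqrt\vartheta)^l .$$

Expand $\prod(1+f_B)$ and split each family into its connected components, which are independent. This expresses $Ee^{zT}$ as the sum of $\prod\mathsf w(\mathcal I)$ over all collections of disjoint intervals. Let $\Xi_k$ be this sum restricted to the first $k$ of the $O(N)$ relevant sites, with $\Xi_0=1$. Then
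$$\Xi_k=\Xi_{k-1}+\sum_{l=1}^k\mathsf w((k-l,k])\,\Xi_{k-l}.$$
By induction, $\Xi_k\ne0$ and
$$|\Xi_k/\Xi_{k-1}-1|\le\frac\nu N\sum_{l\ge1}2^{l-1}(4\sqrt\vartheta)^l\le\frac{\nu}{2N}.$$
Thus $\log Ee^{zT}$ is analytic and bounded by $C\nu$ on $|z|\le r_0$. By Cauchy's estimates, its Taylor terms of order at least four contribute at $z=1$ at most
$$C\nu r_0^{-4}\le Cm^8u^4\nu^{4\eta-1}=o(1).\qquad\square$$

### 5.2. The linearized field

A *point* is a triple $p=(t,\alpha,\iota)\in\mathcal T_n\times\mathcal A_n\times\{\pm1\}$. Set
$$d=u\sigma(t,\alpha)\sqrt{\phi/N},\qquad \gamma=\alpha+\iota d,\qquad h_p=-\frac{\iota J_\gamma}{\sigma(t,\alpha)},\qquad T_p=\frac u{\sqrt{N\phi}}\sum_iK\Big(\frac{t_i-t}b\Big)h_p(\tilde U_i),$$
$$W_p=T_p-\Lambda(T_p),\qquad I(p)=\frac{u^2}2-\iota k_n(t,\alpha),\qquad Z_p=W_p-I(p),\qquad \omega(p)=\frac{e^{-I(p)}}{u\sqrt{2\pi}} .$$
Section 5.4 will show that a violation of the band at $p$ is essentially the event $Z_p>0$.

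We use the coordinates $r=u\sqrt{\mathfrak C}\,t/b$ and $s=u^2v(\alpha)$. Quantities belonging to a second point $q$ carry primes. Let $\varrho^2(p,q)=(r-r')^2+|s-s'|$ if $\iota=\iota'$, and $\varrho(p,q)=\infty$ otherwise. By (3), $I$ changes by $o(1)$ over bounded $\varrho$-distances. Put $\varsigma=\bar\alpha/\{2\sigma^2(t,\alpha)\}\asymp1$.

**Lemma 3.** *Let $|t-t'|\le3b$, $\nu=N\min(\bar\alpha,\bar\alpha')$ and $D=T_p-T_q$.*

(a) *We have*
$$ET_p^2=u^2\frac{\sigma^2(t,\gamma)}{\sigma^2(t,\alpha)}+o(1)=u^2+o(u),\qquad ET_p^3=-\frac{\iota u^3\phi_3\tau(t,\alpha)}{\phi^{3/2}\sigma^3(t,\alpha)\sqrt N}+o(1)=o(u).$$

(b) $[D]^2\le C\,ED^2+O(\nu^{-c})$ *and* $ED^2\ge c\min(\varrho^2,u^2)-o(1)$.

(c) *If $\varrho=O(1)$, then* $ED^2=(1+o(1))\{(r-r')^2+2\varsigma|s-s'|\}+O(\nu^{-c})$.

*Proof.* By Lemma 2(a), only gaps up to $m$ matter. In these terms replace $\tilde U_i$ by $U_i(t)$, which changes $h_p(\tilde U_i)$ and $h_q(\tilde U_i)$ by $O(n^{-c})$ in $L^2$. Evaluate all kernel weights of a term at one of its indices, which changes each weight by $O(m/N)$. Then pass from Riemann sums to integrals. With $w=(t-t')/b$, this gives
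$$ED^2=\frac{u^2}\phi\int\Gamma_t\{K(y)h_p-K(y+w)h_q\}\,dy+O(\nu^{-c}). \tag{7}$$
The same formula holds for $[D]^2$, with the variance in place of $\Gamma_t$.

The same computation gives (a), at first with $\tau(t,\gamma)$. Since $d/\bar\alpha=O(u\nu^{-1/2})$, Lemma 1 allows $\tau(t,\alpha)$ instead and yields the two $o(u)$ bounds.

The first part of (b) follows from (7) and (A2). For the second, let $r_K(w)=\phi^{-1}\int K(y)K(y+w)\,dy\in[0,1]$. Then
$$1-r_K(w)\ge c\min(w^2,1),\qquad 1-r_K(w)\sim\mathfrak Cw^2/2\quad(w\to0).$$
The correlation of $J_\gamma$ and $J_{\gamma'}$ under the uniform law is $e^{-|v(\gamma)-v(\gamma')|/2}$. Hence (A2) gives
$$ED^2\ge cu^2\{1-\iota\iota'r_K(w)e^{-|v(\gamma)-v(\gamma')|/2}\}-o(1).$$
This proves (b) if $\iota\ne\iota'$ or if $\Delta=|v(\alpha)-v(\alpha')|\ge1/2$. Otherwise Lemma 1 shows that $v(\gamma)-v(\alpha)$ and $v(\gamma')-v(\alpha')$ differ by at most $Cu\nu^{-1/2}\{\Delta\log^2(\lambda/\Delta)+n^{-c}\}$. Therefore
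$$|v(\gamma)-v(\gamma')|=(1+o(1))\Delta+O(\nu^{-10}+n^{-c}), \tag{8}$$
and (b) follows again.

For (c), the main term of (7) equals $u^2\Gamma_t(h_p-h_q)+2u^2\{1-r_K(w)\}(1+o(1))$. By Lemma 1, the function $h_p-h_q$ differs from $-\iota(J_\gamma-J_{\gamma'})/\sigma(t,\alpha)$ by $o(\sqrt\Delta)+O(n^{-c})$ in the seminorm $\Gamma_t^{1/2}$. Now use (8) and the last statement of Lemma 1. $\square$

**Lemma 4.** *In the setting of Lemma 3, for real $y$ and $y'$:*

(a) $P(Z_p\ge y)\le C\omega(p)e^{-y}$;

(b) $P(Z_p\ge y,\ Z_q\ge y)\le C\{\omega(p)+\omega(q)\}e^{-y}e^{-c\min(\varrho^2,u^2)}$;

(c) *if $1\le z\le C\nu^\eta$ and $\varrho\le C/z$, then* $P(Z_p\ge y,\ W_p-W_q\ge y')\le C\omega(p)e^{-y-zy'}$.

*Proof.* For real admissible $T$ and $Y$,
$$\operatorname{Re}\Lambda(T+iY)=\Lambda(T)-\tfrac12EY^2-\tfrac12ETY^2 .$$
Take $Y=\theta T_p+D_0$, where $\theta=O(1)$ and $D_0$ is real and admissible with $[D_0]+\|D_0\|=O(1)$. Lemmas 2 and 3(a) give
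$$|Ee^{T+i(\theta T_p+D_0)}|\le Ce^{-\theta^2u^2/5}\,Ee^T. \tag{9}$$
Esseen's concentration inequality states that $\sup_yP(y\le X\le y+1)\le C\int_{-1}^1|Ee^{i\theta X}|\,d\theta$. Apply it to $Z_p$ under the law with density $e^T/Ee^T$, and sum over unit intervals. For $z_0\in\{1/2,1\}$ we obtain
$$E\big[e^{T-z_0Z_p}\mathbf 1\{Z_p\ge y\}\big]\le Cu^{-1}e^{-z_0y}Ee^T. \tag{10}$$
A constant may be added to $T$ here. Next, expanding the cubic $\Lambda$ in Lemma 2(b) gives
$$\log Ee^{W_p+z(W_p-W_q)}=\frac{z(z+1)}2\,(ED^2+ET_pD^2)+\frac{z^3-z}6\,ED^3+o(1). \tag{11}$$
By Lemmas 2(a) and 3, this is $O(1)$ in case (c), and it is at most $-c\min(\varrho^2,u^2)+o(1)$ for $z=-1/2$.

Part (a) is (10) with $T=Z_p$ and $z_0=1$. For (b), bound $\mathbf 1\{Z_q\ge y\}$ by $e^{(Z_q-y)/2}$, and take $T=(Z_p+Z_q)/2$ and $z_0=1/2$. For (c), bound the second indicator by $e^{z(W_p-W_q-y')}$, and take $T=Z_p+z(W_p-W_q)$ and $z_0=1$. $\square$

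**Lemma 5.** *Fix $k$ and $y$. Let $p_0,\dots,p_k$ satisfy $\varrho(p_j,p_0)=O(1)$ and $s_j\ge s_0$. Then*
$$P\Big(\max_jZ_{p_j}>y\Big)=\omega(p_0)e^{-y}\Big\{E\max_je^{\xi(r_j-r_0,\,s_j-s_0)}+o(1)\Big\}.$$
*Here $\xi(r,s)=r\zeta-r^2/2+\sqrt2\,\mathbb B(\varsigma s)-\varsigma s$, the variable $\zeta$ is standard normal and independent of $\mathbb B$, and $\varsigma$ is evaluated at $p_0$.*

*Proof.* We may assume that $\varsigma$ and the coordinate differences converge. Write $j$ for the subscript $p_j$, and let $D_j=T_j-T_0$. Let $P_0$ have density $e^{T_0}/Ee^{T_0}=(1+o(1))e^{W_0}$. Put $\mathsf L(Y)=ET_0Y+\frac12ET_0^2Y$.

For any fixed real linear combination $Y$ of $T_0/u,D_1,\dots,D_k$, Lemmas 2 and 3 give
$$\log E_0e^{iY}=i\mathsf L(Y)-\tfrac12EY^2+o(1),\qquad \Lambda(T_j)-\Lambda(T_0)=\mathsf L(D_j)+\tfrac12ED_j^2+o(1).$$
By (3) and Lemma 3(a),
$$\mathsf L(T_0)-\Lambda(T_0)-I(p_0)=o(u),\qquad 2ET_0D_j=ET_j^2-ET_0^2-ED_j^2=o(u).$$
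With Lemma 3(c), it follows that under $P_0$ the variables $Z_0/u$ and $(W_j-W_0)_j$ converge jointly. Their limits are independent, and are respectively standard normal and the vector $(\xi_j)$ in the statement.

Let $\mu_n$ be $u\sqrt{2\pi}$ times the $P_0$-law of $(Z_0,(W_j-W_0)_j)$. Choose a continuous integrable $\psi>0$ with compactly supported Fourier transform. Fourier inversion and dominated convergence, justified by (9), show that the Fourier transform of $\psi(w)\mu_n(dw,d\xi)$ converges to that of $\psi(w)\,dw\otimes\operatorname{law}(\xi_j)$. By Lévy's continuity theorem, these finite measures converge weakly. For fixed $A$ we get
$$\omega(p_0)^{-1}P\Big(\max_jZ_j>y,\ |Z_0|\le A\Big)\to\int_{-A}^Ae^{-w}P\Big(w+\max_j\xi_j>y\Big)\,dw .$$
By Lemma 4(a) and Lemma 4(c) with $z=1$, the part with $|Z_0|>A$ has probability $O(\omega(p_0)e^{-A})$. Let $A\to\infty$. $\square$

### 5.3. Maxima over grids

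For each sign, the points form a rectangle in the $(r,s)$ coordinates. Place the origin at its lower left corner. Let $\mathcal G_j$ be the set of points, of both signs, with $(r,s)\in2^{-j}\mathbb Z\times4^{-j}\mathbb Z$. A *unit square* is the part of a rectangle that rounds down to one point of $\mathcal G_0$.

By (3), $[0,1]\setminus\mathcal T_n$ contributes $o(1)$ to $H_n^*$, and sums of $\omega$ over grids can be replaced by integrals. In particular, (4) gives
$$\sum_{p\in\mathcal G_0}\omega(p)=O(1). \tag{12}$$

**Proposition 1.** *For every $y\in\mathbb R$,*
$$\lim_{j\to\infty}\limsup_{n\to\infty}\Big|P\Big(\max_{p\in\mathcal G_j}Z_p\le y\Big)-\exp(-2e^{-x-y})\Big|=0 .$$

*Proof.* Pass to a subsequence along which the height $S_n$ of the rectangles tends to some $S\in[0,\infty]$. Fix a large integer $A$, with $A>S+1$ if $S<\infty$. Cut the rectangles into cells of width $A$ and height $A'=\min(A,S_n)$. By (3), the incomplete cells at the edges contribute $o(1)$ to (12), so we may discard them.

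Let $\mathcal E_k$ be the event that $Z_p>y$ at some point of $\mathcal G_j$ in cell $k$. Write $k\sim l$ if the two cells are within time distance $5b/2$. Since $\bar m=o(N)$, the event $\mathcal E_k$ is independent of the family $\{\mathcal E_l:l\not\sim k\}$. In this situation, Theorem 1 of Arratia, Goldstein and Gordon (1989) gives
$$\Big|P\Big(\bigcap_k\mathcal E_k^c\Big)-e^{-\sum_kP(\mathcal E_k)}\Big|\le\sum_{k\sim l}P(\mathcal E_k)P(\mathcal E_l)+\sum_{k\sim l,\ k\ne l}P(\mathcal E_k\cap\mathcal E_l).$$

A cell has at most $\lambda^C$ neighbors, and $\omega\le b^{1+o(1)}$. Hence the first sum is $o(1)$. By Lemma 4(b), the second sum is at most
$$o(1)+C\sum_{p\in\mathcal G_j}\omega(p)\sum_{q\in\mathcal G_j\setminus\text{cell}(p)}e^{-c\varrho^2(p,q)} .$$
The inner sum decays exponentially in the distance from $p$ to the other cells. Its average over a cell is therefore at most $C_j/A$. By (12), the second sum is at most $C_j/A+o(1)$.

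It remains to evaluate $\sum_kP(\mathcal E_k)$ by Lemma 5. Direct integration over $\zeta$ gives
$$E\sup_{[0,A]\times[0,A']}e^\xi=(1+A/\sqrt{2\pi})\,H(\varsigma A').$$
The supremum of $e^\xi$ exceeds its grid maximum by at most the sum of the corresponding excesses over the unit squares. Tilting by $e^{\xi}$ at the corner of a square moves that square to the origin. By path continuity and dominated convergence, each excess thus has expectation at most some $\epsilon_j\to0$, uniformly in $A$ and $\varsigma$. Using (12),
$$\sum_kP(\mathcal E_k)=e^{-y}\sum_k\omega_k\,(1+A/\sqrt{2\pi})H(\varsigma_kA')+O(\epsilon_j)+o(1),$$
where $\omega_k$ and $\varsigma_k$ are evaluated at the corner of cell $k$.

Now $dr=u\sqrt{\mathfrak C}\,dt/b$, $\varsigma\,ds=u^2d\alpha/(2\sigma^2)$ and $\sum_\iota e^{-I(p)}=2e^{-u^2/2}\cosh k_n$. If $S<\infty$, then $\varsigma A'=L_n(t)\log(1/b)+o(1)$. If $S=\infty$, use $H(w)=w+O(1)$, both here and in the definition of $H_n^*$. In either case the last sum over $k$ equals
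$$\{1+O(1/A)+o(1)\}\,\frac{\sqrt{\mathfrak C}}{\pi b}\,e^{-u^2/2}H_n^* .$$
Apply (4), and let $n$, $A$ and $j$ tend to infinity in this order. $\square$

On each unit square put $\nu=N\bar\alpha_0$, where $(t_0,\alpha_0)$ is its corner, and let $j^*=\lfloor\eta\log_2\nu\rfloor$. For $p$ in the square, let $p^*$ be $p$ rounded down to $\mathcal G_{j^*}$.

**Lemma 6.** *Let $\sum_{k>j}k^{-2}\le\epsilon<1$. For large $n$,*
$$P\Big(\sup_pZ_{p^*}>-\epsilon,\ \max_{p\in\mathcal G_j}Z_p\le-3\epsilon\Big)\le C\sum_{k>j}8^k\exp(-2^k/k^2).$$

*Proof.* On this event, take $p$ with $Z_{p^*}>-\epsilon$, and let $p_k$ be its rounding to $\mathcal G_k$. By (3), $W_{p^*}-W_{p_j}>\epsilon$. So there is a largest $k\in(j,j^*]$ with $W_{p_k}-W_{p_{k-1}}>k^{-2}$, and for this $k$ we have $Z_{p_k}\ge-3$. A unit square contains at most $8^k$ points of $\mathcal G_k$, and $\varrho(p_k,p_{k-1})\le C2^{-k}$. Apply Lemma 4(c) with $z=2^k$, and then (12). $\square$

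### 5.4. Reduction of the estimate to the linearized field

Fix $p$, and write $w_i=(t_i-t)/b$. Consider the lines whose intercept lies on the edge of the band,
$$l_i=Q_\alpha(t)+\tfrac12\mu_2b^2Q''_\alpha(t)+bQ'_\alpha(t)w_i+V(t,\alpha)(\iota u+\theta w_i),\qquad\theta\in\mathbb R .$$
Put $\pi_i=F(t_i,l_i)$ and
$$Y_k=\frac1{\sigma(t,\alpha)\sqrt{N\phi}}\sum_iK(w_i)w_i^k\,(\alpha-\mathbf 1\{\tilde U_i\le\pi_i\})\quad(k=0,1),\qquad T_{p,\theta}=\iota u(Y_0-EY_0).$$

**Lemma 7.** *Uniformly in $p$, $|\theta|\le u\nu^\eta$ and $|w_i|\le3$:*

(a) $|\pi_i-\gamma|\le C\bar\alpha\{(1+|\theta|)\nu^{-1/2}+n^{-c}\}$;

(b) $EY_1=-\mu_2\theta+o(1+|\theta|)$;

(c) $\iota uEY_0+\Lambda(T_{p,\theta})=-I(p)+o(1)+O(\nu^{-c}|\theta|)$.

*Proof.* Write $g=g(t,\alpha)$, and let $\varphi(y)=F(t,Q_\alpha(t)+y\bar\alpha/g)$. By (A1), $\varphi'(y)=\bar\alpha(1+O(|y|))$ for small $y$. Put $y_*=\iota d/\bar\alpha$. Taylor's formula gives
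$$y_i:=\frac g{\bar\alpha}\{l_i-Q_\alpha(t_i)\}=y_*+e_i+O(b^3\ell^C),\qquad e_i=\frac{d\,\theta w_i}{u\bar\alpha}+\frac{gb^2Q''_\alpha(t)}{2\bar\alpha}(\mu_2-w_i^2).$$
Since $l_i-Q_\alpha(t_i)=\int_\alpha^{\pi_i}da/g(t_i,a)$, condition (A1) gives $\pi_i=\varphi\{y_i(1+O(b\ell^C))\}$. As $d/(u\bar\alpha)\asymp\nu^{-1/2}$, we obtain
$$\frac{\pi_i-\varphi(y_*)}{\bar\alpha}=e_i+O\Big\{\frac{|\theta|(u+|\theta|)}\nu+\frac{(u+|\theta|)b\ell^C}{\sqrt\nu}+b^3\ell^C\Big\}. \tag{13}$$
Also $\varphi(y_*)=\gamma+O(\bar\alpha u^2/\nu)$, which proves (a).

The remainder in (13), multiplied by $u\sqrt\nu$, is $O(\nu^{-c}|\theta|)+o(1)$. Here we use $\sqrt{\bar\alpha}\,\ell^C\le C$ and $nb^7\lambda\to0$. Insert (13) into $EY_k$ and use the symmetry of $K$. The kernel sums differ from $N$ times the corresponding integrals by $O(1)$. This proves (b) and gives
$$\iota uEY_0=-\iota u^2\{\varphi(y_*)-\alpha\}/d+o(1)+O(\nu^{-c}|\theta|).$$
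By (a) and the $[\,\cdot\,]_1$ bound of Lemma 2(a),
$$|\Lambda(T_{p,\theta})-\Lambda(T_p)|\le Cm^2u^2\nu^\eta\{(1+|\theta|)\nu^{-1/2}+n^{-c}\}=O(\nu^{-c}(1+|\theta|)). \tag{14}$$
It remains to show that
$$-\iota u^2\{\varphi(y_*)-\alpha\}/d+\Lambda(T_p)=-I(p)+o(1). \tag{15}$$

Under the conditions of Theorem 1, Lemmas 1 and 3(a) show that the left side is $-u^2/2+O(u^3\nu^{-1/2}\log^2\nu)+o(1)$. The error vanishes because $\nu\ge\lambda^{3+c_0}$.

Under the conditions of Theorem 2, (A5) gives
$$\varphi(y_*)-\alpha=\iota d+\tfrac12d^2\partial_\alpha\log g+O(du^2/\nu),\qquad \frac{\sigma^2(t,\gamma)}{\sigma^2(t,\alpha)}=1+\iota d\,\partial_\alpha\log\sigma^2+O(u^2/\nu).$$
Since $u^4/\nu\to0$, Lemma 3(a) shows that the left side of (15) is $-u^2/2+\iota u^3\kappa/\sqrt N+o(1)$. By (3) and (4), $u^3\kappa/\sqrt N=k_n+o(1)$. $\square$

**Proposition 2.** *For every $\epsilon\in(0,1)$, the following implications hold with probability tending to one:*
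$$M_n>u\ \Longrightarrow\ \sup_pZ_{p^*}>-\epsilon,\qquad\qquad \sup_pZ_{p^*}\ge\epsilon\ \Longrightarrow\ M_n\ge u .$$

*Proof. Step 1: convexity.* A *score* at $(p,\theta)$ is a pair
$$\Psi_k=\sum_iK(w_i)w_i^k(\alpha-\mathbb I_i),\quad k=0,1,\qquad\text{with }\ \mathbf 1\{X_i<l_i\}\le\mathbb I_i\le\mathbf 1\{X_i\le l_i\}.$$
Up to the factor $-V$, the scores are the subgradients of the check loss with respect to the standardized intercept and slope.

Let $\tilde\theta=\tilde\theta(p)$ minimize the loss over the lines $(l_i)$. Choose a score at $(p,\tilde\theta)$ with $\Psi_1=0$, and call its other component $\Psi(p)$. Let $\hat z=\{\hat Q_\alpha(t)-Q_\alpha(t)-\mu_2b^2Q''_\alpha(t)/2\}/V$. The subgradient inequality gives $\Psi(p)(\hat z-\iota u)\ge0$. Hence
$$\iota\hat z>u\ \Longrightarrow\ \iota\Psi(p)\ge0,\qquad \iota\Psi(p)>0\ \Longrightarrow\ \iota\hat z\ge u. \tag{16}$$

*Step 2: bracketing.* By (A3), with probability tending to one,
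$$\mathbf 1\{U_i(t_i)\le\pi\}=\mathbf 1\{\tilde U_i\le\pi\}\qquad\text{for all }i\le n\text{ and }\pi\in\mathcal J\cap n^{-12}\mathbb Z .$$
We work on this event. Fix a unit square and consider the indices with $|t_i-t_0|\le2b$. Call $\theta$ small if $|\theta|<\nu^\eta$, medium if $\nu^\eta\le|\theta|<u\nu^\eta$, and large if $|\theta|=u\nu^\eta$.

Partition the pairs $(p,\theta)$, with $p$ in the square and $|\theta|\le u\nu^\eta$, into at most $\nu^C$ classes. We require that, within a class, $p^*$ and the sign and type of $\theta$ are constant, and that $t/b$, $\alpha/\bar\alpha_0$ and all $\pi_i/\bar\alpha_0$ vary by at most $\nu^{-10}$. This is possible because the lines have two parameters and, by Lemma 7(a) and (A1), any two of them differ by $O(\bar\alpha_0/g(t_0,\alpha_0))$ on the window.

Choose a representative of each class, and let $p,\theta,\sigma,\pi_i,Y_k$ refer to it. Every score at every member of the class satisfies
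$$\Big|\frac{u\Psi_k}{\sigma\sqrt{N\phi}}-uY_k\Big|\le R,\qquad k=0,1, \tag{17}$$
where
$$R=\frac{Cu}{\sqrt\nu}\sum_i\Big[\mathbf 1\{-2\bar\alpha_0\nu^{-10}<\tilde U_i-\pi_i\le2\bar\alpha_0\nu^{-10}\}+\nu^{-10}\big(\bar\alpha_0+|\alpha-\mathbf 1\{\tilde U_i\le\pi_i\}|\big)\Big].$$
We have $ER\le C\nu^{-9}$, and $R-ER$ is admissible with $[R-ER]\le Cu\nu^{-5}$. By Lemma 2, adding $zR$ with $|z|\le\nu^\eta$ to a real admissible exponent changes its exponential moment by a factor $1+o(1)$.

*Step 3: exceptional events.* We attach one event to each class, according to the type of $\theta$.

*Large $\theta$.* The event is $\operatorname{sgn}(\theta)uY_1+R\ge0$. By the exponential Markov inequality and Lemmas 2 and 7(b), its probability is at most
$$\exp\{-(\mu_2+o(1))u^2\nu^\eta+Cmu^2\}.$$

*Medium $\theta$.* The event is
$$\operatorname{sgn}(\theta)Y_1+R\ge0\quad\text{and}\quad\max(\iota uY_0+R,\ Z_{p^*})\ge0 .$$
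If every $\pi_i$ is replaced by $\gamma$, the covariance of $T_{p,\theta}$ and $Y_1$ becomes $o(1)$. This follows from the computation of (7), because $\int yK^2(y)\,dy=0$. As in (14), the replacement costs $o(|\theta|)$. Moreover, $[T_p-T_{p^*}]\le C\nu^{-\eta}$ by Lemma 3. Since $m=o(|\theta|)$, Lemma 2(a) gives
$$\Lambda\{T\pm(Y_1-EY_1)\}=\Lambda(T)+o(|\theta|)\qquad\text{for }T=T_{p,\theta}\text{ and }T=T_{p^*}.$$
For each term of the maximum, add the two inequalities and apply the exponential Markov inequality. By Lemma 7(b) and (c), the probability is at most $2\exp\{-I(p)-\mu_2|\theta|/2\}$.

*Small $\theta$.* The event is
$$\{\iota uY_0+R\ge0,\ Z_{p^*}\le-\epsilon\}\ \cup\ \{\iota uY_0-R\le0,\ Z_{p^*}\ge\epsilon\}.$$
Put $W=T_{p,\theta}-\Lambda(T_{p,\theta})$. By Lemma 7(c) and (3), $\iota uY_0=W-I(p^*)+o(1)$. By Lemmas 3 and 7(a), $[T_{p,\theta}-T_{p^*}]\le C\nu^{-\eta}$.

The expansion (11) is algebraic, so it also applies to this pair, in either order. With $z=\nu^{\eta/2}$, it shows that
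$$Ee^{W+R+z(W+R-W_{p^*})}=1+o(1),\qquad Ee^{W_{p^*}+z(W_{p^*}-W+R)}=1+o(1).$$
On each part of the event, the corresponding exponent is at least $I(p^*)-1+z\epsilon/2$.

In all three cases, the probability is therefore at most $C\exp\{-I(p)-\epsilon\nu^{\eta/2}/2\}$. Multiplied by the number of classes, this is $o(\omega(p))$. By (12), with probability tending to one, no exceptional event occurs in any unit square.

*Step 4: conclusion.* Suppose that no exceptional event occurs, and fix $p$. If $|\tilde\theta|\ge u\nu^\eta$, convexity in $\theta$ gives a score at $\theta=\operatorname{sgn}(\tilde\theta)u\nu^\eta$ with $\operatorname{sgn}(\theta)\Psi_1\ge0$. By (17), this is excluded by the large case.

Now suppose that $\iota\Psi(p)\ge0$ or $Z_{p^*}\ge\epsilon$. Since $\Psi_1=0$ at $\tilde\theta$, the medium case and (17) show that $\tilde\theta$ is small. The small case then gives
$$\iota\Psi(p)\ge0\ \Longrightarrow\ Z_{p^*}>-\epsilon,\qquad Z_{p^*}\ge\epsilon\ \Longrightarrow\ \iota\Psi(p)>0 .$$
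Together with (16), this proves the proposition. $\square$

### 5.5. Proofs of the theorems

*Proof of Theorems 1 and 2.* Fix $\epsilon\in(0,1)$ and a large $j$. For large $n$, we have $p^*=p$ for all $p\in\mathcal G_j$. Proposition 2 and Lemma 6 give
$$P(M_n\le u)\ge P\Big(\max_{\mathcal G_j}Z_p\le-3\epsilon\Big)-C\sum_{k>j}8^ke^{-2^k/k^2}-o(1),$$
$$P(M_n<u)\le P\Big(\max_{\mathcal G_j}Z_p\le\epsilon\Big)+o(1).$$
Apply Proposition 1, letting $n\to\infty$, then $j\to\infty$ and then $\epsilon\to0$. This yields
$$\limsup P(M_n<u)\le e^{-2e^{-x}}\le\liminf P(M_n\le u).$$
The first inequality also holds for $u+1/n$, which is another permitted choice of $u$. Hence $P(M_n\le u)\to e^{-2e^{-x}}$.

The limit is continuous, so the convergence is uniform in $x$. Taking $x=x_\beta-\log(H_n^*/H_n)$ gives the coverage formula. $\square$

*Proof of Theorem 3.* Along a subsequence with $N\alpha_n\ge\lambda^4$, Theorem 1 applies. We may therefore assume that $N\alpha_n<\lambda^4$. Then $\log(1/\alpha_n)\asymp\lambda$ and $H_n\asymp\lambda^2$. The ratio $H_n^*/H_n$ is the average of $\cosh k_n$ under a probability measure whose density in $(t,v)$ is of exact order $1/\lambda$. Put
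$$z_n=\frac{\kappa_*a_n^3}{\sqrt{N\alpha_n}}=\Big(\frac{8\kappa_*^2}{\mathcal R_n}\Big)^{1/2}\log\lambda .$$

Suppose that $\liminf\mathcal R_n>8\kappa_*^2$, and let $\epsilon>0$. On any fixed compact set of levels, $k_n\to0$. Outside a suitable such set, $|k_n|\le(1+\epsilon)z_ne^{-w/2}$, where $w$ is the logit distance to the nearer endpoint of $\mathcal A_n$. Since $\cosh(ze^{-w/2})-1\le e^{-w}\cosh z$, for small $\epsilon$ we get
$$0\le H_n^*/H_n-1\le C\lambda^{-1}e^{(1+\epsilon)z_n}+o(1)\to0 .$$
Theorem 2 gives the first assertion.

Suppose that $\limsup\mathcal R_n<8\kappa_*^2$. Choose $\alpha_n'\ge\alpha_n$ such that the corresponding $\mathcal R_n'$ is a constant in $(0,8\kappa_*^2)$. Theorem 2 applies to $[\alpha_n',1-\alpha_n']$, and we mark its quantities with primes. Within a small fixed logit distance of one endpoint, $\cosh k_n\ge\lambda^{1+c}$. Hence $(H_n^*)'/H_n'\to\infty$.

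Since $M_n\ge M_n'$ and $H_n\asymp H_n'$, the coverage of (2) is at most
$$(1-\beta)^{(H_n^*)'/H_n}+o(1)\to0 .\qquad\square$$

## References

Arratia, R., Goldstein, L. and Gordon, L. (1989). Two moments suffice for Poisson approximations: The Chen–Stein method. *Ann. Probab.* 17.

Belloni, A., Chernozhukov, V., Chetverikov, D. and Fernández-Val, I. (2019). Conditional quantile processes based on series or many regressors. *J. Econometrics* 213.

Bickel, P. J. and Rosenblatt, M. (1973). On some global measures of the deviations of density function estimates. *Ann. Statist.* 1.

Chan, H. P. and Lai, T. L. (2006). Maxima of asymptotically Gaussian random fields and moderate deviation approximations to boundary crossing probabilities of sums of random variables with multidimensional indices. *Ann. Probab.* 34.

Chao, S.-K., Proksch, K., Dette, H. and Härdle, W. (2017). Confidence corridors for multivariate generalized quantile regression. *J. Bus. Econom. Statist.* 35.

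Daouia, A., Gardes, L. and Girard, S. (2013). On kernel smoothing for extremal quantile regression. *Bernoulli* 19.

Dembo, A., Kagan, A. and Shepp, L. A. (2001). Remarks on the maximum correlation coefficient. *Bernoulli* 7.

Eicker, F. (1979). The asymptotic distribution of the suprema of the standardized empirical processes. *Ann. Statist.* 7.

Guerre, E. and Sabbah, C. (2012). Uniform bias study and Bahadur representation for local polynomial estimators of the conditional quantile function. *Econometric Theory* 28.

Heinrich, L. (1982). A method for the derivation of limit theorems for sums of $m$-dependent random variables. *Z. Wahrsch. Verw. Gebiete* 60.

Jaeschke, D. (1979). The asymptotic distribution of the supremum of the standardized empirical distribution function on subintervals. *Ann. Statist.* 7.

Jirak, M. (2026). Optimal Cramér-type moderate deviation principles, optimal transport and weak dependence. arXiv:2612.02925.

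Karmakar, S., Richter, S. and Wu, W. B. (2022). Simultaneous inference for time-varying models. *J. Econometrics* 227.

Kotecký, R. and Preiss, D. (1986). Cluster expansion for abstract polymer models. *Comm. Math. Phys.* 103.

Li, S. and Peng, L. (2026). Time-varying tails: Estimation, inference, and risk measurement. arXiv:2611.06005.

Liu, W. and Wu, W. B. (2010). Simultaneous nonparametric inference of time series. *Ann. Statist.* 38.

Luo, T. and Zhou, Z. (2026). Simultaneous inference for nonlinear time series, a sieve M-regression approach. arXiv:2605.02253.

Pickands, J. (1969). Upcrossing probabilities for stationary Gaussian processes. *Trans. Amer. Math. Soc.* 145.

Qu, Z. and Yoon, J. (2015). Nonparametric estimation and inference on conditional quantile processes. *J. Econometrics* 185.

Siegmund, D. and Yakir, B. (2000). Tail probabilities for the null distribution of scanning statistics. *Bernoulli* 6.

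Wu, W. and Zhou, Z. (2017). Nonparametric inference for time-varying coefficient quantile regression. *J. Bus. Econom. Statist.* 35.

Wu, W. B. (2005). Nonlinear system theory: Another look at dependence. *Proc. Natl. Acad. Sci. USA* 102.

Zhang, T. (2021). High-quantile regression for tail-dependent time series. *Biometrika* 108.

Zhang and Shao (2026). Article on time-varying high-quantile estimation for nonstationary tail-dependent series, *J. Bus. Econom. Statist.*, as described in Li and Peng (2026).

Zhou, Z. (2010). Nonparametric inference of quantile curves for nonstationary time series. *Ann. Statist.* 38, 2187–2217.

Zhou, Z. and Wu, W. B. (2009). Local linear quantile estimation for nonstationary time series. *Ann. Statist.* 37.
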